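\documentclass[]{article}
\usepackage[a4paper,left=25mm,right=30mm,top=30mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Stable Finite Time Singularities of the Surface Diffusion Flow\\ with Triple Junctions in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the surface diffusion flow of triple junction clusters in $\R^3$ becomes singular in finite time for an open set of embedded initial data. No symmetry is assumed. The boundary conditions are those of Garcke and Novick-Cohen, with surface energies for which the two outer surfaces meet at a small angle. At the singular time $T$ the two bubbles separate: the wall between them shrinks to a point at the rate $(T-t)^{1/4}$. The proof starts from a self-similar solution of the small angle limit, which is a free boundary problem for the biharmonic heat equation. Using indefinite energies we show that all its unstable modes come from symmetries. An iteration over scales then transfers this stability to the geometric flow.
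\end{abstract}

\section{Introduction}
Mullins \cite{Mu} described the transport of matter along a heated solid surface by the law
\begin{align}\label{SD}
V_\Gamma=-\Delta_\Gamma H_\Gamma,
\end{align}
where $V_\Gamma$ is the normal velocity and $H_\Gamma$ the mean curvature. For closed hypersurfaces, local existence and the stability of spheres were proved by Escher, Mayer and Simonett \cite{EMS}. Much less is known about how the flow ends. Immersed plane curves can be forced to blow up by global obstructions, cf.\ Chou \cite{Ch}. For surfaces in $\R^3$, a self-similar pinch-off was computed by Wong, Miksis, Voorhees and Davis \cite{WMVD} and by Bernoff, Bertozzi and Witelski \cite{BBW}. It was recently constructed by Wheeler \cite{Wh}, with computer assistance. His initial data are rotationally and reflection symmetric and form a set of finite, undetermined codimension in that class. Stability on an open set of symmetric data, and under perturbations that break the symmetry, are left there as open problems.

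This article deals with clusters of three compact embedded surfaces $\Gamma^1,\Gamma^2,\Gamma^3\subset\R^3$ with a common boundary $\Sigma$. They enclose two bubbles, and $\Gamma^1$ is the wall between them. Each surface moves by \eqref{SD}, and on $\Sigma(t)$ we impose the conditions of Garcke and Novick-Cohen \cite{GN},
\begin{align}
&\partial\Gamma^1=\partial\Gamma^2=\partial\Gamma^3=\Sigma,\tag{CC}\\
&\angle(\nu^i,\nu^j)=\theta_k\quad\text{for }\{i,j,k\}=\{1,2,3\},\tag{AC}\\
&\gamma_1H^1+\gamma_2H^2+\gamma_3H^3=0,\tag{CCP}\\
&\nabla H^1\cdot\nu^1=\nabla H^2\cdot\nu^2=\nabla H^3\cdot\nu^3.\tag{FB}
\end{align}
Here $\nu^i$ is the outer conormal and $\gamma_i>0$ the energy density of $\Gamma^i$. The angles add up to $2\pi$ and obey Young's law, that is, $\sin\theta_i/\gamma_i$ does not depend on $i$. The angle $\theta_1$ between the outer surfaces is small when $\gamma_1$ is slightly below $\gamma_2+\gamma_3$.

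Garcke and G\"o\ss wein proved short time existence for this problem in \cite{GG1}. In \cite{GG2} they showed that solutions starting near a standard double bubble exist for all time and converge, extending the planar result of Abels, Arab and Garcke \cite{AAG}. We show that the opposite behavior is also stable. In informal terms, the result is the following.

\begin{theorem}[Stable separation of double bubbles]\label{ThmIntro}\ \\
Let $\gamma_2,\gamma_3>0$ and let $\gamma_1<\gamma_2+\gamma_3$ be close enough to $\gamma_2+\gamma_3$. Then there is a non-empty open set of embedded triple junction clusters in $\R^3$ whose evolution under \eqref{SD}, (CC), (AC), (CCP), (FB) becomes singular at a finite time $T$. The cluster stays embedded for $t<T$. The wall $\Gamma^1(t)$ shrinks to a point, its diameter is comparable to $(T-t)^{1/4}$, and the maximal curvature of the cluster is comparable to $(T-t)^{-1/4}$.
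\end{theorem}

To our knowledge this is the first open set of singular initial data for surface diffusion in $\R^3$, with or without junctions. The angle $\theta_1$ serves as a small parameter, so the theorem does not cover equal energy densities, and it does not answer the question of \cite{Wh} for closed surfaces.

Several ideas in the proof have a history. The small slope approximation goes back to \cite{Mu}, and holes in solid films were studied by Srolovitz and Safran \cite{SS}. Iterating a rescaled time step is the renormalization method, cf.\ Bricmont and Kupiainen \cite{BK}. Removing unstable modes with the symmetries is standard in blow-up theory, cf.\ Merle and Zaag \cite{MZ}. We count eigenvalues with a case of the inertia theorem of Ostrowski and Schneider \cite{OS}. The main new step is the determination of the unstable spectrum of a fourth order problem that is not self-adjoint. It uses a few numerical values, all obtained from the first five terms of explicit series.

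In Section \ref{SecPre} we fix the notation. In Section \ref{SecPar} we construct the self-similar profile, introduce coordinates near it and state the main result precisely. Section \ref{SecLin} contains the linearization, and Section \ref{SecAna} its spectral analysis. In Section \ref{SecNon} we carry out the iteration.

\section{Preliminaries}\label{SecPre}
\subsection{Notation}
Normals are chosen as in \cite{GG1}. The normal of $\Gamma^1$ points into the bubble bounded by $\Gamma^1$ and $\Gamma^2$, that of $\Gamma^2$ points out of this bubble, and that of $\Gamma^3$ points into the other bubble. For the graph of $u$ with upward normal, $H=\Delta u$ to first order. The second fundamental form is denoted by $II$.

We fix $\gamma_2,\gamma_3$ and $\alpha\in(0,1)$ and put $\theta:=\theta_1/2$. A cluster of class $C^{4+\alpha}$ is \emph{compatible} if it satisfies (CC), (AC), (CCP), (FB) and $\sum_i\gamma_i\Delta_{\Gamma^i}H^i=0$ on $\Sigma$. A \emph{solution} is a family of clusters that satisfies \eqref{SD} and the boundary conditions and is of class $C^{4+\alpha,1+\alpha/4}$ on compact time intervals. Its time slices are compatible. It is \emph{maximal} if it cannot be extended to a longer interval. We use the following result, in which closeness is measured by the height function over $\Gamma_\ast$.

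\begin{proposition}[Short time existence, \cite{GG1}]\label{PropSTE}\ \\
Let $\Gamma_\ast$ be an embedded compatible cluster of class $C^{5+\alpha}$. Every compatible cluster close enough to $\Gamma_\ast$ in $C^{4+\alpha}$ is the initial value of a solution.
\end{proposition}

All our estimates hold for every solution, so geometric uniqueness is not needed. Points of $\R^2$ are denoted by $x$, with $r=|x|$, and $B_\varrho$ is the disc $\{r\le\varrho\}$. Constants $C,c$ depend only on $\gamma_2,\gamma_3,\alpha$, unless further dependencies are shown by a subscript.

\subsection{Function Spaces}
Our unknowns are pairs $U=(v,m)$. The function $v$ is defined outside a circle, and $m$ is defined on both sides of it. Norms of $m$ are taken on each side separately, and $[m]$ denotes its jump. For the unit circle we set
\begin{align*}
\|U\|_X:=\sup_{x_0\in\R^2}(1+|x_0|)^{-3/2}\|U\|_{C^{4+\alpha}(\{|x-x_0|\le1\})},
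\end{align*}
and $X(\varrho)$ denotes the same norm restricted to $B_\varrho$. For time dependent pairs and a moving circle, $\E$ is defined in the same way from $C^{4+\alpha,1+\alpha/4}$. The space $\F$ of right-hand sides is built from $C^{\alpha,\alpha/4}$, with the same weight, and from $C^{4-j+\alpha,(4-j+\alpha)/4}$ for a boundary condition of order $j$.

\section{Profile, Parametrization, Main Result}\label{SecPar}
\subsection{The Small Angle Limit}
Suppose that near $\Gamma^1$ the surfaces are graphs of functions $\theta u^i$. Here $u^1$ lives on a planar domain with outer normal $\mathbf n$, and $u^2\ge u^3$ live outside it. We call $(x,u)$ the \emph{stretched coordinates} of the point $(x,\theta u)$. The three functions have the same derivative $\partial_su$ along the boundary of the domain. With
\begin{align*}
\phi^i:=\arctan\frac{\theta\,\partial_{\mathbf n}u^i}{\sqrt{1+\theta^2(\partial_su)^2}},
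\end{align*}
condition (AC) reads $\phi^2-\phi^1=\pi-\theta_3$ and $\phi^1-\phi^3=\pi-\theta_2$. Put
\begin{align*}
p_2:=\frac{2\gamma_3}{\gamma_2+\gamma_3},\qquad p_3:=-\frac{2\gamma_2}{\gamma_2+\gamma_3}.
\end{align*}
Young's law gives $\pi-\theta_3=p_2\theta+O(\theta^3)$, $\pi-\theta_2=-p_3\theta+O(\theta^3)$ and $\gamma_1=\gamma_2+\gamma_3+O(\theta^2)$. Hence, after division by $\theta$, the evolution law and all boundary conditions are smooth and even in $\theta$. At $\theta=0$ they become $\partial_tu^i=-\Delta^2u^i$ and
\begin{align*}
u^i=u^1,\quad \partial_{\mathbf n}u^i=\partial_{\mathbf n}u^1+p_i,\quad
\gamma_2\Delta u^2+\gamma_3\Delta u^3=(\gamma_2+\gamma_3)\Delta u^1,\quad
\partial_{\mathbf n}\Delta u^i=\partial_{\mathbf n}\Delta u^1
\end{align*}
for $i=2,3$. Write $u^1=m$ inside the domain and $u^i=m+p_iw$ outside. Then $2w=u^2-u^3$, and the limit system decouples into
\begin{align}
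\partial_tw&=-\Delta^2w, & &w=0,\quad\partial_{\mathbf n}w=1,\quad\partial_{\mathbf n}\Delta w=0,\label{FBP}\\
\partial_tm&=-\Delta^2m, & &[m]=[\partial_{\mathbf n}m]=[\Delta m]=[\partial_{\mathbf n}\Delta m]=0.\label{Mean}
\end{align}

\subsection{The Self-similar Profile}
\begin{proposition}[Existence of the profile]\label{PropProfile}\ \\
There are numbers $\eps,a$ with
\begin{align}\label{Numbers}
0.02434<0.395^4\le\eps<0.02485,\qquad 0.87<a<0.875,
\end{align}
and a smooth radial function $F$ on $\{r\ge1\}\subset\R^2$ such that
\begin{align}\label{Profile}
\Delta^2F=\eps(F-rF'),\qquad F(1)=0,\quad F'(1)=1,\quad F''(1)=-a,\quad(\Delta F)'(1)=0.
\end{align}
Moreover, $|F^{(k)}(r)|\le C_kr^{1-k}$ for all $k\ge0$, and $F(r)\ge c(r-1)$.
\end{proposition}
\begin{proof}
Let $K_0$ be the modified Bessel function, $D:=r\partial_r$ and $M_j:=\int_0^\infty s^je^{-s^4/4}ds=4^{(j-3)/4}\Gamma(\frac{j+1}4)$. Define
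\begin{align*}
Z(r):=\frac1{M_0}\int_0^\infty K_0(e^{i\pi/4}sr)\,e^{-s^4/4}\,ds.
\end{align*}
Under the integral $\Delta^2$ acts as $-s^4$ and $D$ acts as $s\partial_s$. An integration by parts gives $\Delta^2Z+DZ+Z=0$. Substituting $s\to s/r$ shows $|Z^{(k)}|\le C_kr^{-1-k}$. Let $Y$ be a real combination of $\Re Z$ and $\Im Z$, and put
\begin{align*}
G:=r^{-2}QY,\qquad Q:=D^3-D^2+r^4.
\end{align*}
Then $G=\Delta Y+r(\Delta Y)'+r^2Y$. The equation for $Y$ yields $G'=(\Delta Y)'+rY$, so that $\Delta G=Y$ and $\Delta^2G=G-rG'$. Suppose $DY(\rho)=QY(\rho)=0$ and $D^2Y(\rho)\ne0$. Then $\rho^3G'(\rho)=-D^2Y(\rho)$, and $F(r):=G(\rho r)/(\rho G'(\rho))$ satisfies \eqref{Profile} and the derivative bounds, with
\begin{align}\label{aformula}
\eps=\rho^4,\qquad a=1+\rho^4\,Y(\rho)/D^2Y(\rho).
\end{align}

To find $\rho$ we integrate the series
\begin{align}\label{Bessel}
K_0(\zeta)=\sum_{k\ge0}\frac{(\zeta^2/4)^k}{(k!)^2}\Big(1+\tfrac12+\dots+\tfrac1k-\gamma_E-\log\frac\zeta2\Big)
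\end{align}
term by term, where $\gamma_E$ is Euler's constant. The logarithmic moments are $dM_j/dj$, and the digamma function has the values $-\gamma_E\mp\frac\pi2-3\log2$ at $\frac14$ and $\frac34$. This gives $Z=\sum_kt_k(P_k-i\pi/4)$ with
\begin{align*}
t_0&=1,\qquad t_1=\frac{i\,\Gamma(3/4)}{2\,\Gamma(1/4)}r^2, & t_{k+2}&=-\frac{(2k+1)r^4}{16(k+1)^2(k+2)^2}\,t_k,\\
P_0&=\frac{5\log2-3\gamma_E}4+\frac\pi8-\log r,\qquad P_1=P_0+1-\frac\pi4, & P_{k+2}&=P_k+\frac1{k+1}+\frac1{k+2}-\frac1{2k+1}.
\end{align*}
Here $t_1=0.1689946\,ir^2$ and $P_0=0.8262213-\log r$ to seven decimals, and $Dt_k=2kt_k$, $DP_k=-1$. For $0.395\le r\le0.397$ we have $|t_5|<10^{-10}$, $|t_6|<10^{-12}$ and $|P_k-i\pi/4|\le k+2$. So the terms with $k\ge5$ contribute less than $10^{-6}$ to each entry of the following table, whose real and imaginary parts are correct to within $10^{-5}$.
\begin{center}
\begin{tabular}{c|cc}
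 & $r=0.395$ & $r=0.397$\\\hline
$Z$ & $\phantom{-}1.77494-0.73317\,i$ & $\phantom{-}1.77008-0.73277\,i$\\
$DZ$ & $-0.96165+0.07865\,i$ & $-0.96128+0.07919\,i$\\
$D^2Z$ & $\phantom{-}0.07206+0.10679\,i$ & $\phantom{-}0.07271+0.10739\,i$\\
$QZ$ & $\phantom{-}0.09963-0.00788\,i$ & $\phantom{-}0.10079-0.00854\,i$
\end{tabular}
\end{center}
The series also gives $|D^jZ|\le1$ for $j=2,3,4$ on this interval. Hence $Z$, $DZ$ and $D^2Z$ differ there from their linear interpolants in $\log r$ by less than $10^{-5}$. In particular $b(r):=-\Im DZ/\Re DZ$ lies in $(0.0817,0.0825)$. The function $b\Re QZ+\Im QZ$ is larger than $0.0002$ at $r=0.395$ and smaller than $-0.0002$ at $r=0.397$. Let $\rho$ be a zero in between and put $Y:=b(\rho)\Re Z+\Im Z$. Then $DY(\rho)=QY(\rho)=0$ and
\begin{align*}
-0.589<Y(\rho)<-0.586,\qquad0.1126<D^2Y(\rho)<0.1135.
\end{align*}
Now \eqref{aformula} gives \eqref{Numbers}.

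It remains to bound $F$ from below. Let $z=\Delta F$ and $f=\Delta z=\eps(F-rF')$. Then $\Delta f+\eps(rz'+z)=0$, $z'(1)=0$, $f(1)=-\eps$ and $f'(1)=a\eps$. Multiplying by $f$ and integrating gives
$\int_1^\infty(|f'|^2+\eps|z'|^2)\,r\,dr=a\eps^2$. Thus $f(r)\le-\eps+\eps\sqrt{\log r}$. Since $(F/r)'=-f/(\eps r^2)$,
\begin{align*}
\frac{F(r)}r\ge\int_1^r\frac{1-\sqrt{\log s}}{s^2}\,ds.
\end{align*}
The right-hand side increases on $[1,e]$ and then decreases to $1-\sqrt\pi/2>0$. This proves the claim.
\end{proof}

By \eqref{Profile}, the function
\begin{align*}
w_\ast(x,t):=\ell(t)F(r/\ell(t)),\qquad\ell(t):=(1-4\eps t)^{1/4},\qquad 0\le t<T_\ast:=1/(4\eps),
\end{align*}
solves \eqref{FBP} on $\{r\ge\ell(t)\}$. The \emph{model cluster} is given in stretched coordinates by $u^1=0$ on $B_1$ and $u^i=p_iF$ on $\{r\ge1\}$.

\subsection{Parametrization and Main Result}
Let $\chi(r)$ be a cut-off function on $[1,\infty)$, equal to $1$ near $r=1$, with support in a subset of $[1,3/2)$ on which $F'>0$. Put $\xi(x):=\chi(r)x/(rF'(r))$, and let $x^\ast:=(2-r)x/r$ be the reflection across the unit circle. To $U=(v,m)$ with $[m]=0$ we associate, in stretched coordinates, the surfaces
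\begin{align}\label{Param}
\begin{aligned}
\Gamma^1:\quad&x\mapsto\big(x-(v\xi)(x^\ast),\ m(x)\big), & &r\le1,\\
\Gamma^i:\quad&x\mapsto\big(x-(v\xi)(x),\ m(x)+p_i\,(F+(1-\chi)v)(x)\big), & &r\ge1,\quad i=2,3.
\end{aligned}
\end{align}
They satisfy (CC). To first order in $U$ the function $w$ equals $F+v$, and the triple junction lies over $r=1-v$. For $r\ge3/2$ the surfaces are simply the graphs of $m+p_i(F+v)$.

The lines $v\mapsto(x-v\xi,F+(1-\chi)v)$ are transversal to the graph of $F$, and for $r=1$ they lie in the plane $w=0$. By the implicit function theorem, every cluster that is $C^1$-close to the model therefore has unique coordinates $U$ near it. If its parametrization differs from that of a smooth such cluster by a small amount in $C^{4+\alpha}$, then the two coordinates differ in $C^{4+\alpha}$ by at most a constant times that amount.

\begin{theorem}[Stable finite time singularities]\label{ThmMain}\ \\
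For every $\eta>0$ there is a $\theta_0>0$ such that the following holds for $0<\theta<\theta_0$. For any two volumes there is a smooth embedded compatible cluster $\Gamma_\ast\subset\R^3$ enclosing them, with this property. If $\Gamma_0$ is compatible and close enough to $\Gamma_\ast$ in $C^{4+\alpha}$, then every maximal solution with initial value $\Gamma_0$ lives on an interval $[0,T)$ with $0<T<\infty$, and:
\begin{itemize}
\item[i.)] $\Gamma(t)$ is embedded for $t<T$, and $\Gamma^1(t)$ converges to a point as $t\to T$.
\item[ii.)] There is a $C>0$ with $C^{-1}\theta(T-t)^{-1/4}\le\max|II|\le C\theta(T-t)^{-1/4}$ for all $t<T$.
\item[iii.)] For each $t<T$, after a rigid motion and a dilation by $(4\eps(T-t))^{-1/4}$, the cluster $\Gamma(t)$ has coordinates $U$ on $B_{1/\eta}$ with $\|U\|_{C^{4+\alpha}(B_{1/\eta})}\le\eta$.
\end{itemize}
\end{theorem}

This contains Theorem \ref{ThmIntro}. Part iii.) says that the rescaled solution stays near the model cluster. We do not claim that it converges.

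\section{Linearization}\label{SecLin}
For $L>1$ define $t_L<T_\ast$ by $\ell(t_L)=1/L$. We say that $\Gamma(t)$, $0\le t\le t_L$, has coordinates $U(x,t)$ if $\ell^{-1}\Gamma(t)$ is given by \eqref{Param} with $\ell^{-1}U(\ell\,\cdot,t)$. For $\theta=0$ the pair $U=0$ is a solution. In self-similar variables the boundary is displaced by $-v$, and $(\Delta F)''(1)=\Delta^2F(1)=-\eps$. So linearizing \eqref{FBP} and \eqref{Mean} gives the left-hand sides of
\begin{align}\label{Lin}
\begin{cases}
\partial_tv+\Delta^2v=\mathfrak f_1 & \text{for }r>\ell(t),\\
\partial_rv+a\ell^{-1}v=\mathfrak b_1,\quad\partial_r\Delta v+\eps\ell^{-3}v=\mathfrak b_2 & \text{for }r=\ell(t),\\
\partial_tm+\Delta^2m=\mathfrak f_2 & \text{for }r\ne\ell(t),\\
[m]=0,\quad[\partial_rm]=\mathfrak b_3,\quad[\Delta m]=\mathfrak b_4,\quad[\partial_r\Delta m]=\mathfrak b_5 & \text{for }r=\ell(t).
\end{cases}
\end{align}
The geometric flow is equivalent to \eqref{Lin} with
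\begin{align}\label{Nonlin}
(\mathfrak f,\mathfrak b)=\mathcal N_0(U)+\theta^2\mathcal N_\theta(U).
\end{align}
Both terms are smooth functions of the derivatives of $U$ at $x$ and at the reflected point, of no higher order than the corresponding left-hand side. The term $\mathcal N_0$ comes from the change of variables \eqref{Param} at $\theta=0$. It vanishes for $r\ge3/2$ and is at least quadratic in $U$.

Let $|U|_\varrho$ be the supremum over $B_\varrho$ and the time interval of $|\partial_tU|$ and of $|\nabla^kU|$, $k\le4$. If $|U|_2$ is small in terms of $L$, the chain rule gives
\begin{align}\label{Tame}
\|\mathcal N_0(U)\|_\F\le C_L|U|_2\,\|U\|_{\E(2)},\qquad
\|\mathcal N_\theta(U)\|_{\F(\varrho)}\le C'(1+\|U\|_{\E(\varrho)}).
\end{align}
Here $C'$ depends on $L$, $\varrho$ and a bound for $|U|_\varrho$, and the argument $\varrho$ of a space means restriction to $B_\varrho$.

The symmetries of the problem give the space $\mathcal P$ of pairs
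\begin{align}\label{Modes}
P=\big(b_0(F-rF')-b\cdot\nabla F,\ d_0+d\cdot x\big),\qquad b_0,d_0\in\R,\quad b,d\in\R^2.
\end{align}
They correspond to dilations, horizontal and vertical translations, and tilting.

\section{Linear Analysis}\label{SecAna}
The goal of this section is the following result.

\begin{theorem}[Decay modulo symmetries]\label{ThmDecay}\ \\
There is an $\omega>0$ with the following property. Let $L=e^j$ with $j\in\mathbb N$, and let $U\in\E$ solve \eqref{Lin} on $[0,t_L]$ with $\mathfrak f=0$, $\mathfrak b=0$. Then $L\,U(\cdot/L,t_L)=P+U'$ with $P\in\mathcal P$ and
\begin{align*}
\|U'\|_X\le CL^{-\omega}\|U(0)\|_X,\qquad\|P\|_X\le C_L\|U(0)\|_X.
\end{align*}
\end{theorem}

\subsection{Schauder Estimates and Reduction to Eigenvalues}
We use Solonnikov's theory \cite[Theorems 4.9 and 4.11]{So}. It states that a uniformly parabolic system whose boundary conditions satisfy the complementing condition is uniquely solvable in parabolic H\"older spaces for compatible data, with global and local Schauder estimates.

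\begin{lemma}[Schauder theory]\label{LemSchauder}\ \\
If $U\in\E$ solves \eqref{Lin} on $[0,t_0]$ with $t_0\le t_L$, then $\|U\|_\E\le C_L(\|U(0)\|_X+\|(\mathfrak f,\mathfrak b)\|_\F)$. Moreover, $U$ differs from a solution of the homogeneous problem by at most $C_L\|(\mathfrak f,\mathfrak b)\|_\F$ in $\E$. The homogeneous problem is solvable for all initial values in $X$ that satisfy the boundary conditions and $[\Delta^2m]=0$.
\end{lemma}
\begin{proof}
We fix the circle by a change of variables supported in $B_2$ and conjugate with a smooth version of the weight. The conjugation only adds lower order terms with bounded smooth coefficients. Near the circle we fold the inner side onto the outer one.

For the complementing condition, take a decaying solution of the half-line problem. In the case of $v$ we reflect it evenly, and in the case of $m$ we unfold it. This gives a decaying solution of a constant coefficient equation on the whole line, which must vanish. So the theory applies.

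The compatibility conditions are the boundary conditions at $t=0$ and the time derivative of $[m]=0$. They prescribe independent radial derivatives of $U(0)$. Hence they can be met by an initial value of norm at most $C_L\|(\mathfrak f,\mathfrak b)\|_\F$. Subtracting the corresponding solution from $U$ proves the second claim.
\end{proof}

Now consider the homogeneous problem for $v$ alone, with complex values. Let $X_0\subset X$ be the space of its admissible initial values. By scaling,
\begin{align*}
S(\tau)v(0):=\ell^{-1}v(\ell\,\cdot,t),\qquad\tau=-\log\ell(t),
\end{align*}
defines a semigroup on $X_0$.

\begin{lemma}[The unstable subspace]\label{LemW}\ \\
We have $X_0=W\oplus W'$ with closed invariant subspaces such that $S(j)$ decays exponentially on $W'$ as $j\to\infty$. The space $W$ is finite dimensional and rotation invariant. On $W$ we have $S(\tau)=e^{\tau A}$, and all eigenvalues of $A$ have non-negative real part. Each $v\in W$ is smooth and satisfies
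\begin{align}\label{Far}
|\nabla^kv|\le C_{k,v}\,r^{1-k}(1+\log r)^{\dim W},\qquad k\ge0.
\end{align}
\end{lemma}
\begin{proof}
Let $\chi_0$ be a cut-off function with $\chi_0=1$ on $B_2$ and support in $B_3$. Let $v_0$ solve the biharmonic heat equation in the whole plane with initial value $(1-\chi_0)v(0)$. The kernel of this equation and its derivatives decay like $\exp(-c|x|^{4/3}t^{-1/3})$. So $\|v_0(t)\|_X\le C\|v(0)\|_X$ for all $t\le T_\ast$. With $\tau=\log L$, split
\begin{align*}
v(t_L)=(1-\chi_0)v_0(t_L)+\chi_0v_0(t_L)+(v-v_0)(t_L).
\end{align*}
After rescaling, the first term is supported in $r\ge2L$ and has norm at most $CL^{-1/2}\|v(0)\|_X$. The function $v-v_0$ has compactly supported initial value and smooth boundary data. By the unweighted Schauder estimates and interior regularity in time, the last two terms are bounded in the unweighted space $C^6$, which embeds compactly in $X$. Hence $S(\tau)$ is a compact perturbation of an operator of norm at most $Ce^{-\tau/2}$, and the essential spectral radius of $S(1)$ is at most $e^{-1/2}$. We take for $W$ the spectral subspace of $S(1)$ belonging to the complement of the open unit disc. This gives everything except \eqref{Far}.

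For initial values in $W$, the solution $v(x,t)$ and its derivatives up to order three grow at most like a power of $(T_\ast-t)^{-1}$ on $2\le r\le4$. Multiply $v$ by a cut-off function supported in this annulus and equal to $1$ near $r=3$, and represent the product by the kernel. The commutator is supported away from $r=3$, so the decay of the kernel beats the growth. Therefore all space derivatives of $v$ stay bounded at $r=3$ up to $T_\ast$. This means $|\nabla^ke^{\tau A}v|\le C_kr^{1-k}\|v\|_X$ at $r=3e^\tau$ for all $v\in W$. Apply this to $e^{-\tau A}v$, whose norm is at most $C(1+\tau)^{\dim W}\|v\|_X$.
\end{proof}

\subsection{Energy Identities}
Fix $n\ge0$ and let $W_n$ be the space of functions $v(r)$ with $v(r)e^{in\varphi}\in W$. Negative $n$ follow by conjugation. On functions of $r$ we write
\begin{align*}
\Delta=\partial_r^2+\frac1r\partial_r-\frac{n^2}{r^2},\qquad\langle f,g\rangle=\int_1^\infty f\bar g\,r\,dr,\qquad\|\nabla f\|^2=\|f'\|^2+n^2\|f/r\|^2,
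\end{align*}
where $\|\cdot\|$ is the norm of $\langle\cdot,\cdot\rangle$. A subscript $1$ denotes the value at $r=1$, and $p\cdot q:=\Re(p\bar q)$. A dot above a quantity denotes its derivative along $e^{\tau A}$. For $v\in W_n$ put
\begin{align*}
z:=\Delta v,\qquad f:=\Delta z,\qquad y:=z'+nz/r,\qquad h:=f'+nf/r.
\end{align*}
Then
\begin{align}\label{Squares}
\|\nabla z\|^2=\|y\|^2+n|z_1|^2,\qquad\|\nabla f\|^2=\|h\|^2+n|f_1|^2.
\end{align}
The homogeneous problem \eqref{Lin} becomes
\begin{align}\label{Eq}
\eps\dot v=-f-\eps(rv'-v),\qquad\eps\dot z=-\Delta f-\eps(rz'+z),\qquad v_1'=-av_1,\qquad z_1'=-\eps v_1.
\end{align}
If $z\equiv0$, then $v_1=v_1'=0$ and so $v\equiv0$. We evaluate the first equation and its $r$-derivative at $r=1$, using $\dot v_1'=-a\dot v_1$ and $v_1''=z_1+(a+n^2)v_1$. This gives
\begin{align}\label{Bdry}
\eps\dot v_1=\eps(1+a)v_1-f_1,\qquad f_1'=-af_1+\eps(a^2-n^2)v_1-\eps z_1.
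\end{align}

\begin{lemma}[Energy identities]\label{LemEnergy}\ \\
The form $E:=\|\nabla z\|^2-2\eps z_1\cdot v_1$ satisfies $\frac\eps2\dot E=-\D$, where
\begin{align*}
\D:={}&\eps\|\nabla z\|^2+\|\nabla f\|^2-a|f_1|^2+\eps(a^2-n^2)v_1\cdot f_1-2\eps z_1\cdot f_1\\
&+a\eps^2z_1\cdot v_1+\tfrac12\eps^3|v_1|^2-\tfrac12\eps n^2|z_1|^2.
\end{align*}
For $n=0$, the form $E_\varrho:=\int_1^\varrho|z|^2r\,dr$ satisfies $\frac\eps2\dot E_\varrho\le-\D'+o(1)$ as $\varrho\to\infty$, uniformly on bounded subsets of $W_0$, where
\begin{align*}
\D':=\|f\|^2+az_1\cdot f_1+\tfrac12\eps|z_1|^2-\eps a^2v_1\cdot z_1-\eps v_1\cdot f_1.
\end{align*}
\end{lemma}
\begin{proof}
We have $\frac12\frac d{d\tau}\|\nabla z\|^2=-\Re\langle f,\dot z\rangle-z_1'\cdot\dot z_1$. Insert \eqref{Eq} and use
\begin{align*}
\Re\langle f,\Delta f\rangle&=-\|\nabla f\|^2-f_1\cdot f_1',\qquad\Re\langle f,z\rangle=-\|\nabla z\|^2-z_1\cdot z_1',\\
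\Re\langle f,rz'\rangle&=\tfrac12(n^2|z_1|^2-|z_1'|^2).
\end{align*}
There are no terms at infinity by \eqref{Far}. The term with $\dot z_1$ cancels against the derivative of $-2\eps z_1\cdot v_1$, and \eqref{Bdry} gives the first claim. Similarly,
\begin{align*}
\tfrac\eps2\dot E_\varrho=-\|f\|^2+z_1\cdot f_1'-z_1'\cdot f_1+\tfrac\eps2|z_1|^2-\tfrac\eps2\varrho^2|z(\varrho)|^2+o(1),
\end{align*}
and the second claim follows from \eqref{Bdry}.
\end{proof}

For $n=0,1$ the space $W_n$ is not trivial, and we need an upper bound for its dimension.

\begin{lemma}[Inertia]\label{LemInertia}\ \\
Let $\mathcal E$ be a Hermitian form on $W_n$ such that $\dot{\mathcal E}$ is negative definite and $\mathcal E(v)\ge0$ whenever $v_1=0$. Then $\dim W_n\le1$.
\end{lemma}
\begin{proof}
For an eigenvector with eigenvalue $\lambda$ we have $\dot{\mathcal E}=2\Re\lambda\,\mathcal E$, so $\Re\lambda\neq0$. Thus all eigenvalues have positive real part, and $\mathcal E(v)=\int_{-\infty}^0\dot{\mathcal E}(e^{\tau A}v)\,d\tau<0$ for $v\ne0$. So $v\mapsto v_1$ is injective on $W_n$.
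\end{proof}

\subsection{The Unstable Modes}
In this subsection we use \eqref{Numbers}, in particular $\eps<1/40$, without further mention.

\begin{lemma}[Radial modes]\label{Lem0} $\dim W_0\le1$.
\end{lemma}
\begin{proof}
Let $c_\ast:=2\eps/a$, so that $0.055<c_\ast<0.058$. We first bound
\begin{align*}
I:=\eps\|z'\|^2+c_\ast\|f\|^2+\|f'\|^2
\end{align*}
from below by boundary values. Put $k:=0.395\,e^{2\pi i/9}$. Then $\eps_0:=|k|^4\le\eps$ and $c_0:=2\Re k^2<c_\ast$. Let $I_0\le I$ be the form with coefficients $\eps_0,c_0$ in place of $\eps,c_\ast$. With $K_1=-K_0'$ define
\begin{align*}
\psi(r):=\Im\frac{K_0(kr)}{kK_1(k)},\qquad q:=\frac{K_0(k)}{kK_1(k)}.
\end{align*}
The function $\psi$ decays exponentially and solves $\Delta^2\psi-c_0\Delta\psi+\eps_0\psi=0$. At $r=1$ we have $\psi=\Im q$, $\psi'=0$, $\Delta\psi=\Im(k^2q)$ and $(\Delta\psi)'=-\Im k^2$. Integration by parts gives
\begin{align*}
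I_0(z,\psi)=(\Im k^2)f_1-\eps_0(\Im q)z_1',\qquad I_0(\psi,\psi)=\Im k^2\,\Im(k^2q).
\end{align*}
By the Cauchy--Schwarz inequality and $z_1'=-\eps v_1$,
\begin{align}\label{Trace0}
I\ge\Lambda|f_1|^2-2\mu\eps\,v_1\cdot f_1,\qquad\Lambda:=\frac{\Im k^2}{\Im(k^2q)},\quad\mu:=-\frac{\eps_0\Im q}{\Im(k^2q)}.
\end{align}
The first four terms of \eqref{Bessel} and of its derivative give
\begin{align*}
K_0(k)=1.08465-0.62373\,i,\qquad kK_1(k)=0.92837-0.11140\,i,
\end{align*}
with errors below $10^{-5}$ in each part. So $q=1.2312-0.5241\,i$ with errors below $10^{-4}$, and
\begin{align*}
1/\Lambda=\Re q+\cot(4\pi/9)\Im q\in(1.138,1.140).
\end{align*}
Consequently $\Lambda>0.877>a$ and $0<\mu<0.08$.

Put $\kappa:=a^2-c_\ast-2\mu>0.53$ and $\mathcal E:=E+c_\ast E_\varrho-\kappa\eps|v_1|^2$. By Lemma \ref{LemEnergy} and \eqref{Bdry} we have $\frac\eps2\dot{\mathcal E}\le-\D''+o(1)$, where
\begin{align*}
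\D''=I-a|f_1|^2+2\mu\eps\,v_1\cdot f_1+\eps^2\big(|z_1|^2/a-az_1\cdot v_1\big)+\eps^2\big(\kappa(1+a)+\eps/2\big)|v_1|^2.
\end{align*}
The terms $z_1\cdot f_1$ have cancelled by the choice of $c_\ast$. From \eqref{Trace0},
\begin{align*}
\D''\ge(\Lambda-a)|f_1|^2+\eps^2\big(\kappa(1+a)-a^3/4\big)|v_1|^2,
\end{align*}
and both coefficients are positive. If $f_1=v_1=0$, then $\D''=I+\eps^2|z_1|^2/a$, which vanishes only for $z\equiv0$. So $\D''$ is positive definite on $W_0$, and Lemma \ref{LemInertia} applies for large $\varrho$.
\end{proof}

\begin{lemma}[First angular mode]\label{Lem1} $\dim W_1\le1$.
\end{lemma}
\begin{proof}
Take $\mathcal E:=E-\eps(1-a^2)|v_1|^2$ and write $g:=\eps(1+a)v_1-f_1$. By Lemma \ref{LemEnergy}, \eqref{Squares} and \eqref{Bdry},
\begin{align*}
-\tfrac\eps2\dot{\mathcal E}=\eps\|y\|^2+\|h\|^2+(1-a)|g|^2+\tfrac\eps2|z_1|^2-\eps z_1\cdot(2f_1-a\eps v_1)+\tfrac12\eps^3|v_1|^2.
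\end{align*}
Since $(1+a)(2f_1-a\eps v_1)=(2+a)f_1-ag$, the two terms containing $z_1$ are together at least
\begin{align*}
-\tfrac\eps2|2f_1-a\eps v_1|^2\ge-\eps\big(1.54^2|f_1|^2+0.47^2|g|^2\big)\ge-0.06|f_1|^2-0.01|g|^2.
\end{align*}
Let $\Delta_0$ be the radial Laplacian. For $n=1$ we have $y'=f$ and $\Delta_0y=h$. The function $\zeta=(1+s)e^{-s}$, $s=(r^2-1)/12$, satisfies $\zeta_1=1$, $\zeta_1'=0$, $\|\zeta\|^2=15/2$ and $\|\Delta_0\zeta\|^2=157/864$. Green's formula gives $f_1=\langle y,\Delta_0\zeta\rangle-\langle h,\zeta\rangle$, and so
\begin{align*}
|f_1|^2\le\Big(\frac{15}2+\frac{157}{864\,\eps}\Big)\big(\eps\|y\|^2+\|h\|^2\big)\le15\big(\eps\|y\|^2+\|h\|^2\big).
\end{align*}
Therefore $-\frac\eps2\dot{\mathcal E}\ge0.1(\eps\|y\|^2+\|h\|^2+|g|^2)$. Suppose $\dot{\mathcal E}=0$. Then $y\equiv0$ and $f_1=g=0$, hence $v_1=0$. So $z_1=y_1-z_1'=0$ and $z\equiv0$. Lemma \ref{LemInertia} applies.
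\end{proof}

\begin{lemma}[Higher modes]\label{Lem2} $W_n=\{0\}$ for $n\ge2$.
\end{lemma}
\begin{proof}
Let $v\in W_n$ satisfy $Av=\lambda v$, so that $\Re\lambda\ge0$. By Lemma \ref{LemEnergy},
\begin{align}\label{EigId}
\eps(\Re\lambda)E+\D=0.
\end{align}
We show that $z\equiv0$.

\emph{The case $n\ge3$.} Write $\mathsf a=\|\nabla z\|$ and $\mathsf b=\|\nabla f\|$. Green's formula gives
\begin{align*}
\langle z,r^{-n}\rangle=-(n-a)v_1,\qquad\langle f,r^{-n}\rangle=\eps v_1-nz_1.
\end{align*}
As $\|z/r\|\le\mathsf a/n$ and $\|r^{1-n}\|^2\le1/2$, we have $|\langle z,r^{-n}\rangle|\le\mathsf a/(\sqrt2\,n)$, and likewise for $f$. Hence
\begin{align*}
|v_1|\le\mathsf a/8,\qquad(n^2-a^2)|v_1|\le\mathsf a,\qquad n|z_1|\le\eps\mathsf a/8+\mathsf b/4.
\end{align*}
Also $|z_1|\le\mathsf a/\sqrt3$ and $|f_1|\le\mathsf b/\sqrt3$ by \eqref{Squares}. It follows that $E\ge0$ and
\begin{align*}
\D\ge\eps\mathsf a^2+\tfrac23\mathsf b^2-\tfrac54\eps\mathsf{ab}-\tfrac1{13}\eps^2\mathsf a^2-\tfrac\eps2(\eps\mathsf a/8+\mathsf b/4)^2\ge\tfrac14\eps\mathsf a^2+\tfrac12\mathsf b^2.
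\end{align*}
So \eqref{EigId} gives $z\equiv0$.

\emph{The case $n=2$.} Define $\mathsf b,\mathsf c,\mathsf d\ge0$ by
\begin{align*}
\eps^2\mathsf b^2=\eps\|y\|^2+\|h\|^2,\qquad\mathsf c=|\lambda v_1|,\qquad\mathsf d=|v_1|.
\end{align*}
By \eqref{Bdry} we have $f_1=\eps(1+a-\lambda)v_1$, and by \eqref{Squares} we have $E\ge-\eps^2\mathsf d^2/2$ and
\begin{align*}
\eps^{-2}\D=\mathsf b^2+(2-a)\big(|\lambda|^2-a\Re\lambda-1-a\big)\mathsf d^2+z_1\cdot\big((2\lambda-2-a)v_1\big)+\tfrac\eps2\mathsf d^2.
\end{align*}
Thus \eqref{EigId} implies
\begin{align}\label{Two}
0\ge\mathsf b^2+1.1\,\mathsf c^2-\mathsf{cd}-2.12\,\mathsf d^2-|z_1|(2\mathsf c+3\mathsf d).
\end{align}
Now $f=y'-y/r$ and $\Delta f=h'-h/r$. Integration by parts gives
\begin{gather*}
2z_1-\eps v_1=y_1=\langle y,r^{-4}\rangle-\langle f,r^{-3}\rangle,\\
3\langle f,r^{-3}\rangle=f_1+\langle h,r^{-2}\rangle,\qquad3\langle z,r^{-3}\rangle=z_1+\langle y,r^{-2}\rangle.
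\end{gather*}
We have $\|r^{-2}\|^2=1/2$, $\|r^{-4}\|^2=1/6$ and $|f_1|\le\eps(2\mathsf d+\mathsf c)$. So the first two identities yield
\begin{align}\label{zone}
|z_1|\le(\mathsf b+\mathsf c+\mathsf d)/25.
\end{align}
Next we test the equation $\eps(\lambda+1)z+\eps rz'+\Delta f=0$ with $r^{-3}$. By \eqref{Bdry}, $h_1=-\eps(2-a)(1+\lambda)v_1-\eps z_1$, and we obtain
\begin{align*}
\eps(2-a)(1+\lambda)v_1=-\eps(\lambda+2)\langle z,r^{-3}\rangle-\langle h,r^{-4}\rangle.
\end{align*}
Since $|\lambda+1|\ge1$ and $|\lambda+2|\le2|\lambda+1|$, this gives
\begin{align*}
1.125\,\mathsf d\le\tfrac23|z_1|+(2\eps/9+1/6)^{1/2}\,\mathsf b\le\tfrac23|z_1|+0.42\,\mathsf b.
\end{align*}
With \eqref{zone} we get $\mathsf d\le0.41\,\mathsf b+0.03\,\mathsf c$. Inserting this and \eqref{zone} into \eqref{Two} gives $0\ge0.5\,\mathsf b^2-0.7\,\mathsf{bc}+0.9\,\mathsf c^2$. Hence $\mathsf b=\mathsf c=\mathsf d=0$. So $y\equiv0$ and $z_1=0$, which means $z\equiv0$.
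\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDecay}]
By \eqref{Profile}, the functions $F-rF'$ and $\partial_{x_1}F,\partial_{x_2}F$ satisfy the boundary conditions in \eqref{Eq}. They are eigenfunctions with eigenvalues $4,1,1$. By Lemmas \ref{Lem0}, \ref{Lem1} and \ref{Lem2} they span $W$. The claim for $v$ now follows from Lemma \ref{LemW}.

The jump conditions make $m$ a solution of the biharmonic heat equation in the whole plane, of polynomial growth. So it is given by the kernel, and its derivatives up to order five at time $t_L\in[1,T_\ast]$ are bounded by $C(1+r)^{3/2}\|U(0)\|_X$. Let $\bar m$ be $m(\cdot,t_L)$ minus its first order Taylor polynomial at $0$. Then
\begin{align*}
|\bar m|\le Cr^{3/2}\|U(0)\|_X,\qquad|\nabla\bar m|\le Cr(1+r)^{1/2}\|U(0)\|_X.
\end{align*}
Hence $\|L\bar m(\cdot/L)\|_X\le CL^{-1/2}\|U(0)\|_X$.
\end{proof}

\section{Non-linear Analysis}\label{SecNon}
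We define a set of clusters that the flow maps into itself, up to a similarity with dilation factor close to $L$. There are four parameters, chosen in this order: $L=e^j$ large, $K$ large, $\delta$ small and $\theta$ small. We put $R:=1/\delta$ and always assume $K\le\delta^{-1/4}$. A constant $C_\delta$ may depend on $L$, $K$ and $\delta$. If a cluster has coordinates on $B_\varrho$, then $\Gamma[\varrho]$ denotes the part parametrized by $B_\varrho$.

\begin{definition}[Admissible clusters]\label{DefAdm}\ \\
An embedded compatible cluster $\Gamma$ is admissible if the following hold.
\begin{itemize}
\item[(A)] It has coordinates $U$ on $B_R$ with $\|U\|_{X(R)}\le\delta$.
\item[(B)] Each $p\in\Gamma\setminus\Gamma[3]$ has a neighborhood $G_p$ in $\Gamma$ that is the graph, over the unit disc in $T_p\Gamma$, of a function with $C^{4+\alpha}$-norm at most $\theta K$.
\item[(C)] For $p\in\Gamma\setminus\Gamma[R/2]$, all points of $\Gamma\setminus G_p$ have distance at least $\theta R^{1/2}$ from $p$.
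\end{itemize}
\end{definition}

\begin{lemma}[A priori estimates]\label{LemApriori}\ \\
Let $\Gamma(t)$, $0\le t\le t_0\le t_L$, be a solution with admissible initial value. Assume that it has coordinates $U$ on $B_6$ and that
\begin{align}\label{Boot}
|U|_6\le\delta^{1/2},\qquad|II|+|\nabla II|+|\nabla^2II|\le\theta^{1/2}\quad\text{on }\Gamma(t)\setminus\Gamma(t)[2].
\end{align}
\begin{itemize}
\item[i.)] For $p\in\Gamma(0)\setminus\Gamma(0)[3]$, the piece $G_p$ evolves as the graph of a function $u_p$. Its $C^{4+\alpha,1+\alpha/4}$-norm over the disc of radius $1/2$ is at most $C\theta K$. These graphs cover $\Gamma(t)\setminus\Gamma(t)[4]$.
\item[ii.)] The coordinates $U$ extend to $B_{R-1}$, and $\|U\|_{\E(R-1)}\le C_L\delta$. On $B_{R/2}$ they agree with a function $\tilde U\in\E$ that solves \eqref{Lin} with $\|\tilde U(0)\|_X\le C\delta$ and $\|(\mathfrak f,\mathfrak b)\|_\F\le C_L\delta^2$.
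\end{itemize}
In particular, \eqref{Boot} holds with half of its right-hand sides.
\end{lemma}
\begin{proof}
i.) Follow $G_p$ as a graph over the disc of radius $3/4$. As long as its slope is at most one, \eqref{Boot} bounds $\partial_tu_p$ and $\nabla^ku_p$, $2\le k\le4$, by $C\theta^{1/2}$. Then $u_p$ stays small, and by interpolation so does $\nabla u_p$. So the representation persists. The covering property holds at $t=0$ with overlaps of fixed size, and it persists by continuity.

We regard \eqref{SD} as a linear homogeneous equation for $u_p$. Its coefficients depend on $\nabla u_p$ and $\nabla^2u_p$, so they are uniformly H\"older continuous. Let $N(t)$ be the supremum over $p$ of the norms in i.) on $[0,t]$. It is finite, and the local Schauder estimate gives
\begin{align*}
N(t)\le C\theta K+C\int_0^t\sup_{\Gamma(s)\setminus\Gamma(s)[2]}|V|\,ds.
\end{align*}
On $\Gamma(s)[5]\setminus\Gamma(s)[2]$ we have $|V|\le C\theta$ by \eqref{Boot}, since the derivatives of $w_\ast$ are bounded there up to $T_\ast$. Elsewhere $|V|\le CN(s)$. Gronwall's lemma and $t_0\le T_\ast$ give $N\le C\theta K$, with $C$ independent of $L$.

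ii.) On $\Gamma(0)[R]$ the slopes are at most $C_\delta\theta$. By i.), the outer surfaces remain graphs over $4\le r\le R-1$, and there the local $C^{4+\alpha,1+\alpha/4}$-norms of $U-U(0)$ are at most $CK$. Since $K\le\delta R^{3/2}$, the weighted norm of $U$ on $R/3\le r\le R-1$ is at most $C\delta$.

Let $\tilde U:=\zeta U$, where $\zeta=1$ on $B_{R/2}$, $\zeta=0$ outside $B_{3R/4}$ and $|\nabla^k\zeta|\le C_k/R$ for $k\ge1$. The commutator of $\zeta$ with $\Delta^2$ contributes at most $C\delta/R=C\delta^2$. By \eqref{Nonlin} and \eqref{Tame}, $\tilde U$ solves \eqref{Lin} with
\begin{align*}
\|(\mathfrak f,\mathfrak b)\|_\F\le C_L|U|_2\|\tilde U\|_\E+C\delta^2+C_\delta\theta^2(1+\|\tilde U\|_\E).
\end{align*}
We use Lemma \ref{LemSchauder} and $|U|_2\le\delta^{1/2}$, and absorb. For small $\delta$ and $\theta$ this gives $\|\tilde U\|_\E\le C_L\delta$. Then $|U|_2\le C_L\delta$, and the bound for $(\mathfrak f,\mathfrak b)$ follows.
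\end{proof}

\begin{lemma}[Existence and embeddedness up to $t_L$]\label{LemExist}\ \\
Every maximal solution with admissible initial value exists on $[0,t_L]$, is embedded there and satisfies \eqref{Boot}.
\end{lemma}
\begin{proof}
At $t=0$, \eqref{Boot} holds strictly by (A), (B) and the equation for $\partial_tU$. The quantities in \eqref{Boot} are continuous in time. So by Lemma \ref{LemApriori} it holds as long as the solution exists and $t\le t_L$.

We check that the cluster stays embedded. By \eqref{Param}, the gap $u^2-u^3$ at the point with parameter $x$ equals $2w_\ast+2(1-\chi)v$. On $B_{R-1}$ we have $|v|\le C_L\delta(1+r)^{3/2}\le C_L\delta^{1/2}(1+r)$, and $1-\chi$ vanishes near the circle. Proposition \ref{PropProfile} gives
\begin{align}\label{Gap}
u^2-u^3\ge c\,(r-\ell(t)),
\end{align}
so $\Gamma(t)[R-1]$ is embedded. Next, each point of $\Gamma(t)$ is within $C\theta K$ of a point of $\Gamma(0)$. We use the graphs $u_p$ for this outside $\Gamma(t)[4]$ and the vertical direction inside. Since $K\ll R^{1/2}$, condition (C) implies:
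\begin{align}\label{Sep}
\begin{gathered}
\text{if $p\in\Gamma(t)\setminus\Gamma(t)[R/2+1]$, then all points of $\Gamma(t)$ within}\\
\text{distance $\theta R^{1/2}/2$ of $p$ lie on the local graph through $p$.}
\end{gathered}
\end{align}
Together with \eqref{Gap} this proves embeddedness.

Suppose that the solution is defined only on $[0,t_0)$ with $t_0\le t_L$. By the uniform bounds it extends to $t_0$, and $\Gamma(t_0)$ is embedded and compatible. It is also of class $C^{5+\alpha}$. Away from the triple junction this is interior regularity. Near it, we fold the inner side of the circle outwards. The angular difference quotients of $U$ then solve a local linear system with H\"older coefficients whose principal part is a small perturbation of that of \eqref{Lin}. So do the difference quotients in time, once the circle is fixed. The local Schauder estimates show that $\partial_\varphi U$ and $\partial_tU$ are of class $C^{4+\alpha}$ at $t_0$, and the equation gives $\partial_r^4U\in C^{1+\alpha}$.

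By Proposition \ref{PropSTE} with $\Gamma_\ast=\Gamma(t_0)$, the solution continues beyond $t_0$. The time derivatives of $U$ and $u_p$ are determined by the equation, so they match at $t_0$. This contradicts maximality.
\end{proof}

\begin{lemma}[Return to the admissible set]\label{LemReturn}\ \\
In the situation of Lemma \ref{LemExist}, there is a similarity $\Psi$ of $\R^3$ with dilation factor $L(1+O(C_L\delta))$ such that $\Psi\Gamma(t_L)$ is admissible.
\end{lemma}
\begin{proof}
We apply Lemma \ref{LemSchauder} and Theorem \ref{ThmDecay} to $\tilde U$. They show that $L\Gamma(t_L)$ has coordinates $P+U'$ on $B_{LR/2}$, where $P$ is as in \eqref{Modes} and
\begin{align*}
\|P\|_X\le C_L\delta,\qquad\|U'\|_X\le CL^{-\omega}\delta+C_L\delta^2.
\end{align*}
Consider the affine map
\begin{align*}
\Phi(x,u):=\big((1+b_0)x+b,\ (1+b_0)u+d_0+d\cdot x\big)
\end{align*}
of the stretched coordinates. It sends the model to a cluster with $w=(1+b_0)F\big((x-b)/(1+b_0)\big)$ and affine $m$. By the bounds for the derivatives of $F$, this cluster has coordinates $P+O(\|P\|_X^2)$ in $X$.

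Now apply $\Phi^{-1}$ to $L\Gamma(t_L)$. For $r\ge2$ this is an affine change of variables in the graphs, which changes weighted norms by a bounded factor. Near the circle we use the comparison of coordinates stated after \eqref{Param}. We obtain coordinates of norm at most $C(\|U'\|_X+\|P\|_X^2)$ on $B_{2R}$.

There is a similarity $\Phi_\theta$ of $\R^3$ with dilation factor $1+b_0$ that tilts the horizontal plane to the slope $\theta d/(1+b_0)$ and agrees with $\Phi$ at the origin. In stretched coordinates it differs from $\Phi$ by $O(C_\delta\theta^2)$ on the bounded region under consideration, together with all derivatives. Let $\Psi$ be the dilation by $L$ followed by $\Phi_\theta^{-1}$. Then $\Psi\Gamma(t_L)$ has coordinates $U^{\rm new}$ with
\begin{align*}
\|U^{\rm new}\|_{X(R)}\le CL^{-\omega}\delta+C_L\delta^2+C_\delta\theta^2\le\delta,
\end{align*}
provided that $L$ is large, then $\delta$ small and then $\theta$ small. This is (A).

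We turn to (B). For points coming from $\Gamma(t_L)\setminus\Gamma(t_L)[4]$, Lemma \ref{LemApriori}i.) applies. A graph over its tangent plane vanishes to first order, so after the dilation its norm over the unit disc is at most $C\theta K/L$. This is less than $\theta K$ for large $L$. For the remaining points, Lemma \ref{LemApriori}ii.) gives the bound $C_L\theta$, with $C_L$ independent of $K$ and $\delta$. We choose $K$ larger than this constant.

Finally, let $p$ be a point to which (C) must be applied after the dilation. It comes from outside $\Gamma(t_L)[R/(4L)]$. If it comes from outside $\Gamma(t_L)[R/2+1]$, then \eqref{Sep} and the dilation give (C). Otherwise \eqref{Sep}, applied to the other point, deals with points outside $\Gamma(t_L)[R-1]$. Inside $\Gamma(t_L)[R-1]$ the slopes are small, and by \eqref{Gap} the opposite surface has distance at least $c\theta R/L$ from $p$. After the dilation this is at least $c\theta R\ge\theta R^{1/2}$.
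\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We first construct $\Gamma_\ast$. On $B_{2R}$ we start from the model cluster. It satisfies (CC) exactly. After division by $\theta$, it satisfies the remaining six compatibility conditions up to errors $O(\theta^2)$. At $\theta=0$ these conditions prescribe six independent combinations of the first four radial derivatives of $u^2$ and $u^3$ at $r=1$. By the implicit function theorem, a radial correction of size $O(\theta^2)$, supported near $r=1$ and vanishing there, makes the cluster compatible.

We close $\Gamma^2$ beyond $r=2R$ to a surface of revolution. Its profile curve moves upwards, bends with very large radii of curvature and meets the axis at a right angle. We close $\Gamma^3$ downwards in the same way. The two bubbles can be made as large as we like, so any ratio of volumes can be achieved. The resulting cluster satisfies (A), (B), (C) with strict inequalities, because $F\ge cR$ for $r\ge R/2$. Hence all compatible clusters close to it in $C^{4+\alpha}$ are admissible. A final dilation adjusts the volumes. The flow and the assertions are scaling invariant, so we omit this dilation below.

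Let $\Gamma(t)$ be a maximal solution with admissible initial value. The flow is invariant under rigid motions and under $(x,t)\mapsto(\lambda x,\lambda^4t)$. So Lemmas \ref{LemExist} and \ref{LemReturn} can be iterated. We obtain scales $\ell_j$ and times $s_j$ with
\begin{align*}
\ell_0=1,\qquad\ell_{j+1}=\ell_jL^{-1}(1+O(C_L\delta)),\qquad s_0=0,\qquad s_{j+1}=s_j+t_L\ell_j^4,
\end{align*}
such that $\ell_j^{-1}\Gamma(s_j)$ is admissible up to a rigid motion. The times $s_j$ increase to a finite limit $T$, and $\Gamma(t)$ is embedded for $t<T$.

Recall that $4\eps t_L=1-L^{-4}$. For $t=s_j+\ell_j^4t'$ with $0\le t'\le t_L$, summing the geometric series gives
\begin{align*}
4\eps(T-t)=\big(\ell_j\,\ell(t')\big)^4\big(1+O(C_L\delta)\big).
\end{align*}
Together with Lemma \ref{LemApriori}ii.) this proves iii.), if $\delta$ is small in terms of $\eta$. Lemma \ref{LemApriori} also gives the upper bound in ii.). The lower bound holds on the triple junction, because $F''(1)=-a\ne0$. In particular, the solution does not extend to time $T$.

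Finally, for $s_j\le t\le s_{j+1}$ the wall $\Gamma^1(t)$ lies within distance $C\ell_j$ of $\Gamma^1(s_j)$, whose diameter is at most $C\ell_j$. Since $\sum_j\ell_j<\infty$, it converges to a point.
\end{proof}

\end{document}
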